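\documentclass[reqno]{amsproc}
\usepackage{amssymb,url}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\let\ol=\overline
\let\vf=\varphi

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{sbs}[thm]{}
\numberwithin{equation}{thm}

\begin{document}

\title[Connectedness of Cremona groups]{Infinitely near points, generic
curves,\\ and the connectedness of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E07; Secondary 14G15, 13F05}

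\keywords{Cremona groups, finite fields, infinitely near points, Nagata
rings.}

\begin{abstract}
Given a field $k$ and $n\ge2$, we prove that any two birational
transformations of $\bP^n_k$ belong to a family defined over $k$ and
parameterized by the affine line. This fact was known for $k$ infinite;
we settle the case of a finite field. There, a transformation need not
be biregular at any rational point. We show that it becomes so after we
pass to suitable infinitely near points in the source and the target.

For $n\ge3$, we prove the same connectedness over the integers, and in
fact over every Pr\"ufer domain. The proof replaces the point by a
rational curve, which is straightened in all the fibers at once. Over an
arbitrary domain, every transformation can be joined to the identity once
one variable is added.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

The Cremona group $\Cr_n(k)$ of birational transformations of $\bP^n_k$
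is a classical object, but in dimension $n\ge3$, no usable set of
generators is known. Nor is it an ind-algebraic group for $n\ge2$, as
Blanc and Furter \cite{BF13} proved. Nevertheless, Demazure \cite{De70}
defined its families, and so a group $\Cr_n(R)$ for every ring $R$.
Serre \cite{Se10} used these families to define a Zariski topology on
$\Cr_n(k)$, and he asked whether the group is connected.

Blanc \cite[Thm.~5.1]{Bl10} proved that it is when $k$ is algebraically
closed. In fact, he joined any two elements by a family parameterized by
an open subset of the line; this property is called {\it linear
connectedness}. Blanc and Zimmermann \cite[Thm.~3]{BZ18} extended the
result to every infinite field, and for $n\ge2$, they obtained a family
over the whole affine line. Popov \cite[Sec.~4]{Po19} too gave a proof
of linear connectedness over infinite fields.

Over a finite field, the Zariski topology on $\Cr_n(k)$ is discrete
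\cite[Sec.~2.2]{BZ18}. However, linear connectedness still makes sense,
and it is the natural form of Serre's question. Popov
\cite[Sec.~4.2]{Po19} singles out this case, which the proofs above do
not cover. Indeed, they begin with a rational point at which the given
transformation is a local isomorphism. Over a finite field, there may be
no such point. To our knowledge, the case has remained open.

The present paper settles it. Our first main result is
Theorem~\ref{thmField}. It asserts that, for every field $k$, every
$n\ge2$, and all $f,g\in\Cr_n(k)$, there is a family
$$F\in\Cr_n(k[s])\quad\text{with}\quad F_0=f\text{ and }F_1=g.$$
Corollary~\ref{corInt} adds that a family can be prescribed at any finite
number of rational points of the line.

To prove the theorem, we choose a rational curve on which $f$ is
generically a local isomorphism, and we take its branch at a rational
point. The point may be as bad for $f$ as we please. But all the
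infinitely near points of the image branch are rational, and so the
branch can be resolved over $k$. Moreover, each step of the resolution
changes just one coordinate, and such a change is easily joined to the
identity. Once the branch is smooth, we move far enough along it, on
both sides, for $f$ to become a local isomorphism. The outcome is a
factorization of $f$, stated in Proposition~\ref{prpFact}.

The same difficulty arises over $\bZ$, and there it is more serious: a
transformation may have a good point modulo every prime, yet no good
integral point. Our second main result is Theorem~\ref{thmPruf}. It
asserts that, for $n\ge3$, any two elements of $\Cr_n(R)$ are joined by
an element of $\Cr_n(R[s])$ whenever $R$ is a Pr\"ufer domain; for
example, $R$ may be $\bZ$, any Dedekind domain, or any valuation ring.

Here we work with the entire curve. We straighten its image by means of
a projection and a few shears. Over a field, this method is well known.
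Kaliman \cite{Ka91} and Srinivas \cite{Sr91} used it for affine
embeddings, and Mella and Polastri \cite{MP09} proved the corresponding
birational result in codimension at least two. The new issue is to
choose the projection so that its inverse is defined over $R$. It is not
enough for the projection to be birational on every fiber, since the
curve can acquire extra components on reduction. Lemma~\ref{lemSep}
shows that a certain explicit projection keeps them all away from the
main component.

We do not know whether $\Cr_2(\bZ)$ is connected in this sense, nor
whether $\Cr_n(R)$ is so for every domain $R$ when $n\ge3$. For an
arbitrary domain, we prove only Corollary~\ref{corStab}: each element of
$\Cr_n(R)$ is joined to the identity in $\Cr_{n+1}(R)$.

To summarize, Section~2 sets up the algebra of Cremona transformations
over a ring, and adapts the scaling argument of \cite{Bl10} and
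\cite{BZ18}. Section~3 deals with fields, and Section~4, with Pr\"ufer
domains. Appendix~A constructs the curves used in both; they are in
general position in all characteristics simultaneously. Appendix~B gives
four examples, which illustrate the difficulties just mentioned and the
need for $n\ge2$.

\section{Cremona transformations over a ring}\label{sc:ring}

Fix an integer $n\ge2$, coordinates $z=(z_1,\dotsc,z_n)$, and a domain
$R$ with fraction field $K$. In this section, we describe $\Cr_n(R)$
algebraically, and we exhibit two kinds of elements that can be joined to
the identity. The first kind changes a single coordinate; see
Lemma~\ref{lemShear}. The second is biregular along a point or a line,
which it fixes; see Proposition~\ref{prpZoom}.

\begin{sbs}[Nagata rings]\label{sbNag}
Call a polynomial over $R$ {\it primitive\/} if its coefficients generate
the unit ideal, or equivalently, if it is nonzero modulo every maximal
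ideal. A product is primitive if and only if each factor is. Following
Nagata \cite[\S\,6]{Na62}, let $R(z)\subset K(z)$ denote the ring of
fractions $P/Q$ with $P,Q\in R[z]$ and $Q$ primitive.

Each maximal ideal $\fp$ of $R$, with residue field $\kappa$ say, yields
a {\it reduction\/} map $R(z)\to\kappa(z)$; we denote it by a bar. The
fraction $P/Q$ is a unit of $R(z)$ if and only if $P$ is primitive, so if
and only if none of its reductions vanishes.

We often use Kronecker's device: if the coefficients of $P_0,\dotsc,P_r$
together generate the unit ideal, then $\sum_jP_jz_1^{jL}$ is primitive
as soon as $L$ exceeds the degrees of all the $P_j$.
\end{sbs}

\begin{dfn}\label{dfnCr}
Following Demazure \cite{De70}, let $\Cr_n(R)$ be the group of those
birational transformations of $\bA^n_K$ that induce an $R$-isomorphism
between two open subschemes of $\bA^n_R$, each meeting every fiber.
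Replacing $\bA^n$ by $\bP^n$ gives the same group. By base change,
$\Cr_n(R)$ is a functor in $R$.

Given $F\in\Cr_n(R[s])$ and $a\in R$, let $F_a\in\Cr_n(R)$ be its value
at $s=a$. Set
$$\Cr^0_n(R):=\{\,F_1\mid F\in\Cr_n(R[s])\text{ and }F_0=1\,\}.$$
Then $\Cr^0_n(R)$ is a normal subgroup, and it contains $F_1F_0^{-1}$ for
every $F$. Further, two elements $f$ and $g$ are the values at $0$ and
$1$ of some $F$ if and only if $gf^{-1}\in\Cr^0_n(R)$.
\end{dfn}

\begin{lem}\label{lemCrit}
Let $f\in\Cr_n(K)$. Then $f\in\Cr_n(R)$ if and only if the coordinates
of $f$ and of $f^{-1}$ lie in $R(z)$ and all the reductions of these two
maps are dominant. If so, then substitution of $f$ is an automorphism of
$R(z)$.
\end{lem}
\begin{proof}
Suppose an open subscheme of $\bA^n_R$ meets every fiber. Then the
coefficients of the polynomials vanishing on its complement generate the
unit ideal. By Kronecker's device, one of these polynomials is
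primitive. So every regular function on the subscheme lies in $R(z)$.
Hence the condition is necessary.

Conversely, assume the condition. If $P$ is primitive, then no reduction
of $P(f)$ vanishes, by dominance; so $P(f)$ is a unit. Hence
substitution of $f$ preserves $R(z)$, and likewise, so does substitution
of $f^{-1}$. Let $Q$ and $H$ be primitive common denominators of $f$ and
$f^{-1}$. Write $H(f)=H'/Q^a$ and $Q(f^{-1})=Q'/H^b$ with $H'$ and $Q'$
polynomials. They are primitive. And $f$ induces an isomorphism from
$\{QH'\neq0\}$ onto $\{HQ'\neq0\}$. Thus $f\in\Cr_n(R)$.
\end{proof}

\begin{dfn}\label{dfnShear}
By a {\it shear,} let us mean a transformation that replaces one
coordinate $z_i$ by $az_i+b$ and fixes the others, where $a$ and $b$
belong to the Nagata ring in the other $n-1$ variables and $a$ is a unit.
By an {\it inversion,} let us mean one that replaces one $z_i$ by $1/z_i$
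and fixes the others. Let $E_n(R)\subset\Cr_n(R)$ be the subgroup
generated by the shears and the inversions.

Note that each permutation of the coordinates is a product of linear
shears.
\end{dfn}

\begin{lem}\label{lemShear}
The group $E_n(R)$ lies in $\Cr^0_n(R)$. Moreover, with $x:=z_1$ and
$y:=(z_2,\dotsc,z_n)$, it contains $(x,\,J(x)y)$ for every
$J\in\GL_{n-1}(R(x))$.
\end{lem}
\begin{proof}
The shear $z_i\mapsto z_i+b$ is joined to the identity by
$z_i\mapsto z_i+sb$.

Next, let $P$ be a primitive polynomial not involving $z_i$. Take
$j\neq i$ and $L>\deg P$. Then $(1-s)P+sz_j^L$ and $(1-s)+sz_j^L$ are
primitive over $R[s]$. So multiplication of $z_i$ by $P$ is joined to
multiplication by $z_j^L$, and the latter is joined to the identity.
Every unit $a$ is a quotient of two such $P$. Thus every shear lies in
$\Cr^0_n(R)$.

The map $z_i\mapsto z_i/(1-z_i)$ is joined to the identity by
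$z_i\mapsto z_i/(1-sz_i)$. Composing it on both sides with
$z_i\mapsto z_i+1$ gives $z_i\mapsto-1/z_i$. Thus every inversion lies
in $\Cr^0_n(R)$ too.

Finally, no reduction of the first column of $J$ vanishes. So, by
Kronecker's device, we can turn the top entry of this column into a unit
by adding multiples of the other rows to the first. By elimination and
induction, $J$ is a product of elementary matrices and invertible
diagonal matrices. Each of them gives a product of shears.
\end{proof}

\begin{sbs}[Curves]\label{sbCurve}
Let $t$ be a variable. By a {\it curve,} let us mean any $n$-tuple
$\gamma=(\gamma_1,\dotsc,\gamma_n)$ of elements of $R(t)$. We allow
constant curves. Call $(t,0,\dotsc,0)$ the {\it axis,} and
$(0,\dotsc,0)$ the {\it origin}.

Let $\cO_\gamma$ be the ring of fractions $P/Q$ with $P,Q\in R[z]$ and
$Q(\gamma)$ a unit of $R(t)$. Such a $Q$ is primitive; so
$\cO_\gamma\subset R(z)$. Each $\vf\in\cO_\gamma$ has a value
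$\vf(\gamma)\in R(t)$, and $\vf$ is a unit of $\cO_\gamma$ if its value
is a unit.

Say $f\in\Cr_n(R)$ is {\it regular along\/} $\gamma$ if its coordinates
lie in $\cO_\gamma$; then $f(\gamma)$ is a curve. Say $f$ is {\it
biregular along\/} $\gamma$ if, in addition, $f^{-1}$ is regular along
$f(\gamma)$.

If $f$ is regular along $\gamma$, then substitution of $f$ carries
$\cO_{f(\gamma)}$ into $\cO_\gamma$, and it preserves values. Hence, if
also $g$ is regular along $f(\gamma)$, then $gf$ is regular along
$\gamma$, and $(gf)(\gamma)=g(f(\gamma))$. The same goes for
biregularity.

For example, the shear $z_i\mapsto az_i+b$ is biregular along $\gamma$ if
$a$, $a^{-1}$, and $b$ can be written, without $z_i$, as fractions whose
denominators have unit values on $\gamma$. The inversion of $z_i$ is
biregular along $\gamma$ if $\gamma_i$ is a unit.
\end{sbs}

The next result is a form of Alexander's trick \cite{Al23}. For the
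origin, it is the construction used by Blanc \cite{Bl10} and by Blanc and
Zimmermann \cite[Sec.~3.1]{BZ18}.

\begin{prp}\label{prpZoom}
Let $\gamma$ be the axis; or let $\gamma$ be the origin, and assume $R$
is a field. If $h\in\Cr_n(R)$ is biregular along $\gamma$ and if
$h(\gamma)=\gamma$, then $h\in\Cr^0_n(R)$.
\end{prp}
\begin{proof}
Write $z=(x,y)$, where $x:=z_1$ for the axis, and $x$ is empty for the
origin. Split $h=(h_x,h_y)$ accordingly. Set
$$F:=\bigl(h_x(x,sy),\ s^{-1}h_y(x,sy)\bigr).$$
Then $F$ is the conjugate of $h$ by $(x,sy)$; so
$F\in\Cr_n(R[s,s^{-1}])$.

The coordinates of $h$ have a common denominator $Q$ with $Q(x,0)$
primitive. Then $Q(x,sy)$ is primitive over $R[s]$. Also, the
numerators of $h_y$ vanish at $y=0$. Hence the coordinates of $F$ lie in
$R[s](z)$. At $s=0$, they become $(x,\,J(x)y)$, where $J$ is the matrix
$\partial h_y/\partial y$ at $y=0$. All the same holds for $F^{-1}$,
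which is formed from $h^{-1}$. By the chain rule, the matrix arising
from $h^{-1}$ is the inverse of $J$.

Therefore, $F$ and $F^{-1}$ are dominant modulo every maximal ideal of
$R[s]$, whether or not it contains $s$. So $F\in\Cr_n(R[s])$ by
Lemma~\ref{lemCrit}. Now, $F_1=h$. And $F_0\in E_n(R)$: for the axis,
by Lemma~\ref{lemShear}; for the origin, by Gaussian elimination. So
$F_0\in\Cr^0_n(R)$ by Lemma~\ref{lemShear}. Thus $h\in\Cr^0_n(R)$.
\end{proof}

\section{Infinitely near points}\label{sc:field}

Fix a field $k$ and an integer $n\ge2$. In this section, we prove our
first main result, Theorem~\ref{thmField}. It follows from
Proposition~\ref{prpFact}, which says that every double coset of $E_n(k)$
contains a transformation that fixes the origin and is biregular there.

Two classical procedures enter. Lemma~\ref{lemEuc} is the resolution of
a branch by the Euclidean algorithm, as in Enriques and Chisini
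\cite[Book~IV]{EC}. The substitutions in the proof of
Proposition~\ref{prpFact} are dilatations along a branch, like those in
N\'eron's smoothening process \cite[Ch.~3]{BLR}. What matters here is
that both can be carried out within $E_n(k)$. Below, $\ord$ denotes the
order at $0$ of a rational function in one variable.

\begin{lem}\label{lemEuc}
Let $\gamma$ be a curve whose coordinates generate the field $k(t)$.
Then there is a $\sigma\in E_n(k)$, biregular along $\gamma$, such that
all the coordinates of $\sigma(\gamma)$ vanish at $t=0$, and the first
has order $1$.
\end{lem}
\begin{proof}
Consider the curves $\sigma(\gamma)$, with $\sigma\in E_n(k)$ biregular
along $\gamma$, whose coordinates all vanish at $0$. There is one:
invert the coordinates with a pole at $0$, and then subtract the values
at $0$. By biregularity, the coordinates of each of these curves
generate $k(t)$. Let $m$ be the least order of any coordinate of any of
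them. Replacing $\gamma$, we may assume $\gamma$ is one of them and
$\ord\gamma_1=m$.

Given $i\ge2$ with $\gamma_i\neq0$, write $\ord\gamma_i=qm+r$ with
$0\le r<m$. If $r>0$, then the shear $z_i\mapsto z_i/z_1^q$ produces a
coordinate of order $r$, contrary to minimality. So $r=0$. Hence, for a
suitable $c\in k$, the shear $z_i\mapsto z_i-cz_1^q$ raises the order of
$\gamma_i$. The same reasoning applies to the new curve. Repeating it,
we find $\gamma_i\in k[[\gamma_1]]$.

Therefore $t\in k((\gamma_1))$. So $m$ divides $\ord t$. Thus $m=1$.
\end{proof}

\begin{prp}\label{prpFact}
Given $f\in\Cr_n(k)$, there are $\sigma,\tau\in E_n(k)$ such that
$\sigma f\tau$ is biregular along the origin and fixes it.
\end{prp}
\begin{proof}
Set $x:=z_1$ and $y:=(z_2,\dotsc,z_n)$. Let $\cO$ be the local ring of
the origin. We replace $f$ several times by another element of its
double coset.

By Lemma~\ref{lemGen}, $f$ is biregular along a polynomial curve
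$\Gamma=(t,\Gamma_2,\dotsc,\Gamma_n)$. The shears
$z_i\mapsto z_i+\Gamma_i(z_1)$ carry the axis to $\Gamma$. So we may
assume $f$ is biregular along the axis. Let $\gamma$ be the image of the
axis; its coordinates generate $k(t)$. By Lemma~\ref{lemEuc}, we may
assume
$$\gamma(0)=0\quad\text{and}\quad\gamma_1=ct+\dotsb\text{ with }c\neq0.$$

Next, let's make $f$ regular at the origin. Write $f_i=P_i/Q$ with
$Q(x,0)\neq0$, and set $e:=\ord Q(x,0)$. Then
$$f_i(x,y)-\gamma_i(x)
 =\frac{P_i(x,y)Q(x,0)-P_i(x,0)Q(x,y)}{Q(x,y)Q(x,0)}.$$
The numerator vanishes at $y=0$. Substitute $x^{2e}y$ for $y$. Then the
numerator becomes divisible by $x^{2e}$, and the denominator becomes
$x^{2e}$ times a unit of $\cO$. But $(x,\,x^{2e}y)$ is a product of
shears, is biregular along the axis, and fixes it. So we may assume that
every $f_i$ lies in $\cO$.

Restrict the Jacobian determinant of $f$ to the axis. By biregularity
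and the chain rule, the result is nonzero. Let $\delta\ge0$ be its
order, and set $w:=2\delta+2$. As $k[[t]]=k[[\gamma_1]]$, there are, for
$i\ge2$, polynomials $S_i$ without constant term such that
$\gamma_i-S_i(\gamma_1)$ has order more than $w$. Follow $f$ by the
shears $z_i\mapsto z_i-S_i(z_1)$. They are polynomial maps with Jacobian
determinant $1$; so the $f_i$ stay in $\cO$, and $\delta$ is unchanged.
Thus we may assume
\begin{equation}\label{eqContact}
 \ord\gamma_i\ge w+1\quad\text{for }i\ge2.
\end{equation}

Set $f_y:=(f_2,\dotsc,f_n)$, and let $J(x)$ be the matrix
$\partial f_y/\partial y$ at $y=0$. Expand the Jacobian determinant of
$f$ along the column of $x$-derivatives. Owing to (\ref{eqContact}), its
restriction to the axis is congruent to $\gamma_1'\det J$ modulo $x^w$.
Hence $\ord\det J=\delta$. So the entries of $x^\delta J^{-1}$ are
regular at $0$.

Set $Y:=x^wJ^{-1}y$. Its entries lie in $x^{\delta+2}\cO$. So Taylor's
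formula and (\ref{eqContact}) give
\begin{align*}
 f_1(x,Y)&\equiv cx\pmod{x^2\cO},\\
 f_y(x,Y)&\equiv JY=x^wy\pmod{x^{w+1}\cO}.
\end{align*}
Now, $\tau:=(x,Y)$ and $\sigma:=(x,\,x^{-w}y)$ lie in $E_n(k)$ by
Lemma~\ref{lemShear}. Set $g:=\sigma f\tau$. Then
$$g=\bigl(x(c+x\vf),\ (y+x\psi)/(c+x\vf)^w\bigr)$$
for some $\vf\in\cO$ and $\psi\in\cO^{n-1}$. Thus $g$ is regular at the
origin, fixes it, and has an invertible differential there.

Hence the local map $g^*\colon\cO\to\cO$ is \'etale, so faithfully flat.
But it induces an isomorphism of fraction fields. So it is an
isomorphism. Thus $g$ is biregular along the origin.
\end{proof}

\begin{thm}\label{thmField}
Let $k$ be any field, and $n\ge2$. Given $f,g\in\Cr_n(k)$, there is an
$F\in\Cr_n(k[s])$ with $F_0=f$ and $F_1=g$.
\end{thm}
\begin{proof}
Set $h:=gf^{-1}$. By Propositions~\ref{prpFact} and~\ref{prpZoom}, there
are $\sigma,\tau\in E_n(k)$ with $\sigma h\tau\in\Cr^0_n(k)$. By
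Lemma~\ref{lemShear}, $\sigma$ and $\tau$ lie in $\Cr^0_n(k)$. So $h$
does too, as required.
\end{proof}

\begin{cor}\label{corInt}
Given distinct $a_1,\dotsc,a_r\in k$ and any
$g_1,\dotsc,g_r\in\Cr_n(k)$, there is an $F\in\Cr_n(k[s])$ with
$F_{a_j}=g_j$ for all $j$. In particular, if $k$ is finite, then every
map of sets $k\to\Cr_n(k)$ comes from a family over $\bA^1_k$.
\end{cor}
\begin{proof}
By Theorem~\ref{thmField}, there are families $G^{(j)}$ with
$G^{(j)}_0=1$ and $G^{(j)}_1=g_j$. Take $\ell_j\in k[s]$ equal to $1$ at
$a_j$ and to $0$ at the other $a_i$. Substitute $\ell_j(s)$ for $s$ in
$G^{(j)}$, and form the product over $j$.
\end{proof}

\section{Straightening a curve}\label{sc:curve}

Fix a domain $R$ with fraction field $K$. In this section, we prove our
second main result, Theorem~\ref{thmPruf}. The plan is to bring the
image of a curve into the form of a graph over the first coordinate.
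Lemma~\ref{lemGraph} shows that doing so suffices. If there is a spare
variable, then the image is a graph already, and we get
Corollary~\ref{corStab}.

Otherwise, we must express the parameter $t$ in terms of the last $n-1$
coordinates. To that end, we assume $n\ge3$ and $R$ is a {\it Pr\"ufer
domain\/}; that is, its localizations at maximal ideals are valuation
rings. The coordinates are chosen in Subsection~\ref{sbProj}, and
Proposition~\ref{prpLoc} provides the expression.

\begin{lem}\label{lemGraph}
Let $n\ge2$, and let $f\in\Cr_n(R)$ be biregular along a curve $\gamma$.
Assume that the first coordinates of $\gamma$ and of $f(\gamma)$ are both
equal to $t$. Then $f\in\Cr^0_n(R)$.
\end{lem}
\begin{proof}
The product of the shears $z_i\mapsto z_i-\gamma_i(z_1)$ for $i\ge2$ is
biregular along $\gamma$, and it carries $\gamma$ to the axis. The same
goes for $f(\gamma)$. So there are $\sigma,\tau\in E_n(R)$ such that
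$\sigma f\tau$ is biregular along the axis and fixes it. Apply
Proposition~\ref{prpZoom} and Lemma~\ref{lemShear}.
\end{proof}

\begin{cor}\label{corStab}
Let $R$ be any domain, $n\ge2$, and $f\in\Cr_n(R)$. Then the
transformation $1\times f$ of $\bA^1\times\bA^n$ lies in
$\Cr^0_{n+1}(R)$.
\end{cor}
\begin{proof}
By Lemma~\ref{lemGen}, $f$ is biregular along some curve $\Gamma$. Then
$1\times f$ is biregular along $(t,\Gamma)$, and carries it to
$(t,f(\Gamma))$. So Lemma~\ref{lemGraph} applies.
\end{proof}

\begin{sbs}[The projection]\label{sbProj}
Assume $R$ is Pr\"ufer and $n\ge3$. Fix $f\in\Cr_n(R)$. Take $\Gamma$
as in Lemma~\ref{lemGen}, and set
$$\alpha:=f(\Gamma)\quad\text{and}\quad\alpha_0:=1+\alpha_1.$$
Then $\alpha_0,\dotsc,\alpha_n$ are units of $R(t)$. Also, $f^{-1}$ is
regular along $\alpha$, and $\Gamma_1=t$. So there are $G,H\in R[z]$
such that
\begin{equation}\label{eqLeft}
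 t=G(\alpha)/H(\alpha)\quad\text{and}\quad H(\alpha)\text{ is a unit of }R(t).
\end{equation}

Choose $e\ge1$ so that each $\alpha_i$ is a quotient of primitive
polynomials of degree at most $e$. Then $\alpha_i$ and all its
reductions are rational functions of degree at most $e$. Set
$$N:=2e^2+1\quad\text{and}\quad M:=2e^2(N+1)+1.$$
Form the product of two shears
$$\psi:=\bigl(z_1,\ z_2z_1^N,\ z_3(1+z_1)^M,\ z_4,\dotsc,z_n\bigr).$$
It is biregular along $\alpha$. Set $\beta:=\psi(\alpha)$ and
$C:=R[\beta_2,\dotsc,\beta_n]\subset R(t)$.

Let $\fp$ be a maximal ideal of $R$, and $\kappa$ its residue field. Let
$A$ be the localization of $C$ at the kernel of the reduction map
$C\to\kappa(t)$. Its residue field is
$$k_0:=\kappa(\ol\beta_2,\dotsc,\ol\beta_n)\subset\kappa(t).$$
By Lemma~\ref{lemGen}, $d\ol\beta_2\neq0$. So $\ol\beta_2$ is
nonconstant, and $\kappa(t)$ is finite and separable over $k_0$.

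Finally, set $W_0:=R_\fp(t)$. It is the ring of the Gauss valuation of
$K(t)$ over $R_\fp$. Its maximal ideal is $\fp W_0$, its residue field
is $\kappa(t)$, and it dominates $A$.
\end{sbs}

\begin{lem}\label{lemSep}
In the setting of Subsection~{\rm\ref{sbProj}}, let $K'$ be an algebraic
closure of $K$, and $W$ a valuation ring of $K'(t)$ dominating $A$. Let
$L$ be an algebraic closure of the residue field of $W$, and let
$\iota\colon\kappa(t)\to L$ be any extension of the natural embedding of
$k_0$. Then $t\in W$, and its residue is $\iota(t)$.
\end{lem}
\begin{proof}
Set $V:=W\cap K'$. Then $V\cap K$ dominates the valuation ring $R_\fp$,
so is equal to it. Hence the residue field $\kappa'$ of $V$ is an
algebraic closure of $\kappa$. Call the elements of $\kappa'$ {\it
constants}.

First, let's recall why $W$ is a Gauss ring in a suitable variable. The
residue of $\beta_2$ is nonconstant. So $K'(\beta_2)$ has the same value
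group as $K'$. This group is divisible, and $K'(t)$ is finite over
$K'(\beta_2)$; hence, $K'(t)$ has that value group too. Therefore, on
factoring $\beta_2$, we can write it as a unit of $V$ times a product of
integral powers of units of $W$ of the form $(t-a)/r$ with $a,r\in K'$.
At least one of these units has a nonconstant residue, $\tau$ say. Then
$W$ is the Gauss ring over $V$ in that unit, and its residue field is
$\kappa'(\tau)$.

Consequently, for $0\le i\le3$, there is a $c_i\in K'$ such that
$\alpha_i/c_i$ is a unit of $W$, and its residue $b_i$ is a rational
function of $\tau$ of degree at most $e$. On the other hand, set
$\theta:=\iota(t)$ and $a_i:=\iota(\ol\alpha_i)$ for $0\le i\le n$. Then
$a_i$ is a nonzero rational function of $\theta$ of degree at most $e$.
Also $a_0=1+a_1$, and $a_1$ is nonconstant by Lemma~\ref{lemGen}.

Since $\iota$ extends the embedding of $k_0$, the residue of $\beta_i$ is
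$\iota(\ol\beta_i)$ for $i\ge2$. Computing the residues of $\beta_2$ and
$\beta_3$ in two ways, we get nonzero constants $\mu,\nu$ with
\begin{align}
 a_2a_1^N&=\mu\,b_2b_1^N,\label{eqN}\\
 a_3a_0^M&=\nu\,b_3b_0^M.\label{eqM}
\end{align}

Let's compare degrees in $\Omega:=\kappa'(\theta,\tau)$, which is a
function field in one variable. Given a nonzero $\vf\in\Omega$, let
$\deg\vf$ be the degree of its divisor of poles; so
$\deg\vf=[\Omega:\kappa'(\vf)]$ if $\vf$ is nonconstant. Note this fact:
if some nonconstant element is both a rational function of $\theta$ and a
rational function of $\tau$, each of degree at most $r$, then
$\deg\theta\le r$ and $\deg\tau\le r$.

Apply the fact to (\ref{eqN}) with $r:=e(N+1)$. It shows that the $a_i$
and $b_i$ have degree at most $e^2(N+1)$ in $\Omega$. So (\ref{eqM})
gives
$$M\deg(a_0/b_0)=\deg(b_3/a_3)\le2e^2(N+1)<M.$$
Hence $a_0/b_0$ is constant. So the fact applies to $a_0$ with $r:=e$.
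Thus the $a_i$ and $b_i$ actually have degree at most $e^2$. Then
(\ref{eqN}) gives
$$N\deg(a_1/b_1)=\deg(b_2/a_2)\le2e^2<N.$$
Hence $a_1/b_1$ is constant too. Multiplying $c_0$ and $c_1$ by units of
$V$, we may assume $b_0=a_0$ and $b_1=a_1$.

Next, consider the relation
$$1+c_1(\alpha_1/c_1)-c_0(\alpha_0/c_0)=0.$$
Let $c$ be one of $1,c_0,c_1$ with least value. Divide by $c$, and take
residues. We get
$$\lambda+\lambda_1a_1-\lambda_0(1+a_1)=0,$$
where $\lambda,\lambda_0,\lambda_1$ are the residues of
$1/c,\ c_0/c,\ c_1/c$. One of them is $1$. But $a_1$ is nonconstant; so
all three are equal. Hence $c_0$ and $c_1$ are units with residue $1$.

Thus $\alpha_0$ and $\alpha_1$ are units of $W$ with residues $a_0$ and
$a_1$. Now, $\alpha_2=\beta_2/\alpha_1^N$ and
$\alpha_3=\beta_3/\alpha_0^M$, and $\alpha_i=\beta_i$ for $i\ge4$. So
every $\alpha_i$ lies in $W$, and has residue $a_i$. Hence the residues
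of $G(\alpha)$ and $H(\alpha)$ are the images under $\iota$ of their
reductions. The assertion now follows from (\ref{eqLeft}).
\end{proof}

\begin{prp}\label{prpLoc}
In the setting of Subsection~{\rm\ref{sbProj}}, every $\xi\in R(t)$ is of
the form $P(\beta)/Q(\beta)$ where $P,Q\in R[z_2,\dotsc,z_n]$ and
$Q(\beta)$ is a unit of $R(t)$.
\end{prp}
\begin{proof}
Fix a maximal ideal $\fp$, and let's prove $A=W_0$.

Take any valuation ring of $K(t)$ dominating $A$, and extend it to
$K'(t)$. An embedding $\iota$ as in Lemma~\ref{lemSep} exists since
$\kappa(t)$ is finite over $k_0$. So the ring contains $t$, and the
residue of $t$ is transcendental over $\kappa$. Hence the ring dominates
$W_0$, and so is equal to $W_0$. But the integral closure of a local
domain in a field is the intersection of the valuation rings of that
field dominating it \cite[Ch.~VI, \S\,1, no.~3, Thm.~3]{Bou}. Thus $W_0$
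is integral over $A$.

Therefore, any element of $A[t]$ that is a unit of $W_0$ is a unit of
$A[t]$. In particular, the primitive polynomials of $R_\fp[t]$ are. So
$W_0=A[t]$, and $W_0$ is a finite $A$-module.

Next, apply Lemma~\ref{lemSep} to an extension of $W_0$. It shows that
$\kappa(t)$ has just one $k_0$-embedding in the algebraically closed
field $L$. But $\kappa(t)$ is finite and separable over $k_0$. So
$k_0=\kappa(t)$; in other words, $W_0=A+\fp W_0$. Hence $A=W_0$ by
Nakayama's lemma.

Now, form the ideal $I:=\{\,B\in C\mid B\xi\in C\,\}$. For each $\fp$, we
have $\xi\in W_0=A$; so some $B\in I$ has nonzero reduction modulo $\fp$.
Write the elements of $I$ as fractions with primitive denominators. Then
the coefficients of the numerators generate the unit ideal of $R$, and
finitely many of them do. So there are finitely many elements of $I$
such that, for each $\fp$, one of them has nonzero reduction.

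Let $B$ and $B'$ be two of them, say with numerators and denominators of
degree at most $D$. Set $B'':=B+\beta_2^{2D+1}B'$. Then $B''\in I$.
Since every reduction of $\beta_2$ is nonconstant, a comparison of degrees
shows that a reduction of $B''$ vanishes only if those of both $B$ and
$B'$ do. So we may replace the two by $B''$. Continuing, we arrive at a
single $B\in I$ that is a unit of $R(t)$. Write $B=Q(\beta)$ and
$B\xi=P(\beta)$.
\end{proof}

\begin{thm}\label{thmPruf}
Let $R$ be a Pr\"ufer domain, for example $\bZ$, and let $n\ge3$. Then
any two elements of $\Cr_n(R)$ are the values at $0$ and $1$ of an
element of $\Cr_n(R[s])$.
\end{thm}
\begin{proof}
Given $f\in\Cr_n(R)$, we have to show $f\in\Cr^0_n(R)$. Form $\Gamma$,
$\psi$, and $\beta$ as in Subsection~\ref{sbProj}. By
Proposition~\ref{prpLoc}, we can write
$$t-\beta_1=P(\beta)/Q(\beta)$$
where $P$ and $Q$ do not involve $z_1$, and $Q(\beta)$ is a unit. Then
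$Q$ is primitive. So $z_1\mapsto z_1+P/Q$ is a shear, $\sigma$ say. It
is biregular along $\beta$, and the first coordinate of $\sigma(\beta)$
is $t$.

Hence $\sigma\psi f$ is biregular along $\Gamma$, and both $\Gamma$ and
its image have first coordinate $t$. So $\sigma\psi f\in\Cr^0_n(R)$ by
Lemma~\ref{lemGraph}. And $\sigma\psi\in\Cr^0_n(R)$ by
Lemma~\ref{lemShear}. Thus $f\in\Cr^0_n(R)$.
\end{proof}

\appendix

\section{Generic curves}\label{ap:gen}

A finite field may have too few points to avoid a given hypersurface, but
it always has enough curves. The first lemma below refines Kronecker's
substitution: it produces a curve over $\bZ$ whose position and tangent
direction are general over every field. The second applies the first to
a Cremona transformation; it relies only on Section~2.

\begin{lem}\label{lemKron}
Given $n\ge2$ and $D\ge1$, there is a
$\Gamma=(t,\Gamma_2,\dotsc,\Gamma_n)$ with $\Gamma_i\in\bZ[t]$ such that,
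over every field $\kappa$, the following two statements hold:
\begin{enumerate}
\item If $P\in\kappa[z]$ is nonzero of degree at most $D$, then
$P(\Gamma)\neq0$.
\item If $\omega=\sum P_i\,dz_i$ is nonzero, with each $P_i\in\kappa[z]$
of degree at most $D$, then $\Gamma^*\omega\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
Set $q:=2D+4$. For $2\le i\le n$, set $l_i:=q^{2i-3}$ and
$m_i:=q^{2i-2}$, and set
$$\Gamma_i:=t^{m_i}+t^{l_i+1}+t^{l_i}\quad\text{and}\quad
 \Delta_i:=t\Gamma_i'-m_i\Gamma_i.$$
Then $\Delta_i=(l_i-m_i+1)t^{l_i+1}+(l_i-m_i)t^{l_i}$. The two
coefficients differ by $1$. So, over any $\kappa$, the degree of
$\Delta_i$ is $l_i$ or $l_i+1$. Hence, in the list
$$t,\ \Delta_2,\ \Gamma_2,\ \Delta_3,\ \Gamma_3,\ \dotsc,\
 \Delta_n,\ \Gamma_n,$$
each degree is more than $D+1$ times the one before. Therefore, the
monomials of total degree at most $D+1$ in these $2n-1$ polynomials have
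distinct degrees in $t$. So the polynomials satisfy no nontrivial
relation of degree at most $D+1$. By a linear change of variables,
neither do $t$, the $\Gamma_i$, and the $t\Gamma_i'$.

Thus (1) holds. So does (2), because
$$t\,\Gamma^*\omega
 =\Bigl(tP_1(\Gamma)+\sum_{i\ge2}P_i(\Gamma)\,t\Gamma_i'\Bigr)dt,$$
and the vanishing of the right side would be such a relation.
\end{proof}

\begin{lem}\label{lemGen}
Let $R$ be a domain, $n\ge2$, and $f\in\Cr_n(R)$. Then $f$ is biregular
along a curve $\Gamma=(t,\Gamma_2,\dotsc,\Gamma_n)$, with the $\Gamma_i$
polynomials, whose image $\alpha:=f(\Gamma)$ has these two properties:
\begin{enumerate}
\item The elements $\alpha_1,\dotsc,\alpha_n$ and $1+\alpha_1$ are units
of $R(t)$.
\item Modulo every maximal ideal, $d\ol\alpha_1\neq0$, and
$d(\ol\alpha_2\ol\alpha_1^{\,N})\neq0$ for every integer $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $f_i=P_i/Q$ with $Q$ primitive. Let $H$ be a primitive common
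denominator of $f^{-1}$, and write $H(f)=H'/Q^a$ with $H'\in R[z]$. By
Lemma~\ref{lemCrit}, the elements $f_i$ and $1+f_1$ and $H(f)$ are units
of $R(z)$. So the polynomials
$$Q,\ H',\ P_1,\dotsc,P_n,\ Q+P_1$$
are primitive. Let $D$ be three times the largest of their degrees, and
take $\Gamma$ from Lemma~\ref{lemKron}.

By Lemma~\ref{lemKron}\,(1), each of these polynomials remains primitive
when $\Gamma$ is substituted. Hence $f$ is biregular along $\Gamma$, and
(1) holds.

Reduce modulo a maximal ideal. Then $\ol f$ is birational. So
$d\ol f_1$ and $d\ol f_2$ are linearly independent over the function
field. Hence the two forms
$$\ol Q^2\,d\ol f_1\quad\text{and}\quad
 \ol P_1\ol P_2\ol Q\,\bigl(N\,d\ol f_1/\ol f_1+d\ol f_2/\ol f_2\bigr)$$
are nonzero. Whatever $N$ is, their coefficients are polynomials of
degree at most $D$. So (2) follows from Lemma~\ref{lemKron}\,(2).
\end{proof}

\section{Four examples}\label{ap:eg}

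The first two examples show that the point required by the classical
argument can be missing, over a finite field and over $\bZ$; for finite
fields, compare \cite[Sec.~4.2]{Po19}. The third shows why
Proposition~\ref{prpLoc} cannot be checked fiber by fiber. The fourth
shows that Theorem~\ref{thmField} fails for $n=1$, as was noted in
\cite{BZ18}.

\begin{eg}\label{egFinite}
Over $\bF_q$, consider the plane transformation $(x,\,(x^q-x)y)$. In
homogeneous coordinates, it is
$$\bigl[XZ^q:(X^q-XZ^{q-1})Y:Z^{q+1}\bigr].$$
It contracts all $q+1$ rational lines through $[0:1:0]$, and they cover
$\bP^2(\bF_q)$. So it is a local isomorphism at no rational point.
\end{eg}

\begin{eg}\label{egZ}
Over $\bZ$, consider $(x,\,(x^2+2)y)$. Modulo an odd prime, it is a
local isomorphism at $(0,0)$, and modulo $2$, at $(1,0)$. However, in
every fiber of $\bP^2_\bZ$, it contracts the curve $Z(X^2+2Z^2)=0$. A
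section $[X:Y:Z]$ avoiding all these curves would have $Z=\pm1$ and
$X^2+2=\pm1$. So there is no section along which the transformation is a
local isomorphism.
\end{eg}

\begin{eg}\label{egBubble}
In $\bZ(t)$, set $u:=t+2t^2$ and $v:=4t$. Then $u$ and $v$ generate the
field of rational functions in $t$ over $\mathbb Q$ and over every
$\bF_p$. Yet $t$ is not of the form $P(u,v)/Q(u,v)$ with $P$ and $Q$
integral polynomials and $Q(u,v)$ a unit of $\bZ(t)$.

Indeed, suppose it is. The involution $t\mapsto-\frac12-t$ fixes $u$,
and it sends $v$ to $-2-v$, which is congruent to $v$ modulo $2$. So
$-\frac12-t$ is a quotient of integral polynomials in $t$ whose
denominator is nonzero modulo $2$; that is absurd. Geometrically, the
fiber at $2$ of a suitable model has a second component, which maps onto
the same plane curve as the first.
\end{eg}

\begin{eg}\label{egOne}
Let $k$ be a field. A family over $\bA^1_k$ of birational transformations
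of $\bP^1$ is given by a $2$ by $2$ matrix over $k[s]$ whose entries have
no common factor. Since every member is birational, the determinant
vanishes nowhere; so it is constant. Hence the class of the determinant
in $k^*/k^{*2}$ is the same at $s=0$ and $s=1$. Thus, if $c\in k$ is not
a square, then no such family joins $x\mapsto cx$ to the identity.
\end{eg}

\end{document}
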